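\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\G{\Gamma}
\def\Th{\Theta}
\def\e{\varepsilon}
\def\p{\partial}
\def\cF{\mathcal{F}}
\def\cP{\mathcal{P}}
\def\cQ{\mathcal{Q}}
\def\cT{\mathcal{T}}
\def\cI{\mathcal{I}}
\def\cC{\mathcal{C}}
\def\li{\langle}
\def\ri{\rangle}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}

\title[Type I collapsing]{Type I collapsing of the mean curvature flow in arbitrary codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study type I singularities of the mean curvature flow of a closed submanifold of Euclidean space or of a sphere, in any dimension and codimension. We show that an open dense part of the limit set is a smooth submanifold, that the flow is a fiber bundle over this part, and that the rescaled fibers converge to closed self-shrinkers. If the Gaussian density is continuous on the limit set, then the whole submanifold collapses along a fibration onto a closed smooth submanifold of lower dimension. This is the behavior that Liu and Terng found for isoparametric submanifolds. No symmetry is assumed, and no condition is imposed on the fibers.
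\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed $n$-manifold. A family of immersions $f:M\times[0,T)\to\R^N$ is a {\it mean curvature flow} (MCF) if $\p_tf=H$, where $H$ is the mean curvature vector of $M_t=f(M,t)$. We always take $T$ to be the maximal time. Convex hypersurfaces shrink to round points (\cite{H1}). Other submanifolds can lose all their volume while converging to a set of positive dimension, and in higher codimension little is known about such collapsing.

Liu and Terng \cite{LT} described it for compact isoparametric submanifolds. There the flow converges to a smooth focal submanifold, the initial submanifold fibers over the limit, and each fiber shrinks to a point. They also showed that the singularity is of type I when the fibers are spheres. Koike \cite{K} extended this to equifocal submanifolds, and Alexandrino and Radeschi \cite{AR} to leaves of singular Riemannian foliations. In these works the flow reduces to an ordinary differential equation, and the limit is smooth because it is a leaf of a foliation given in advance. We show that the smoothness of the limit and the fibration come from the type I bound, not from the foliation.

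The flow is of {\it type I} if its second fundamental form satisfies $|A|^2\le C_0/(T-t)$. In that case $f(\cdot,t)$ converges uniformly as $t\to T$. The image $B$ of the limit map is the {\it limit set}. A priori it is only a compact set. Let $\mu_t$ be the volume measure of $M_t$, counted with multiplicity. The {\it Gaussian density} at $x$ is
$$\Th(x)=\lim_{t\to T}\,(4\pi(T-t))^{-n/2}\int e^{-\frac{|X-x|^2}{4(T-t)}}\,d\mu_t(X).$$
A {\it closed shrinker} is a closed immersed submanifold with $H+\frac12X^\perp=0$. It may be disconnected, multiply covered, or of dimension zero. Our main result is the following.

\begin{thm}\label{main}
Let $f$ be a type I MCF of a closed $n$-manifold in $\R^N$, and let $B^*$ be the set of points of its limit set $B$ at which $\Th|_B$ is continuous. Then:
\begin{enumerate}
\item $B^*$ is open and dense in $B$. On $B^*$ the density is locally constant and takes finitely many values.
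\item Each component of $B^*$ is a $C^\infty$ embedded submanifold of some dimension $k\le n$.
\item For $x\in B^*$, the submanifolds $(T-t)^{-1/2}(M_t-x)$ converge smoothly as $t\to T$ to $\G_x\times T_xB$, where $\G_x$ is a closed shrinker of dimension $n-k$ in the normal space of $B$ at $x$. The convergence is locally uniform in $x$. In particular the tangent flow at $x$ is unique.
\item Each $x\in B^*$ has a neighborhood $U$ in $B$ such that, for $t$ close to $T$, the nearest point projection makes the part of $M_t$ over $U$ a smooth fiber bundle with fiber $\G_x$. Near $x$ the measures $(T-t)^{-(n-k)/2}\mu_t$ converge to the measure $\Vol(\G_{x'})\,d\mathcal H^k(x')$ on $B$.
\end{enumerate}
The curvature stays bounded near the components with $k=n$. If $\Vol(M_t)\to0$, then $k<n$ on every component.
\end{thm}

\begin{cor}\label{global}
Suppose in addition that $M$ is connected and that $\Th$ is continuous on $B$. Then $B$ is a closed smooth submanifold of dimension $k<n$, the manifold $M$ is a smooth fiber bundle over $B$ whose fiber is a closed shrinker, and $(T-t)^{-(n-k)/2}\Vol(M_t)$ has a positive finite limit.
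\end{cor}

The same picture holds in spheres.

\begin{thm}\label{sphere}
Let a MCF of a closed manifold in $S^{N-1}$ have a type I singularity at a finite time. Then an open dense subset of its limit set is a union of smooth submanifolds, over which conclusions {\rm (3)} and {\rm (4)} of Theorem \ref{main} hold.
\end{thm}

When $B$ is a point and the tangent flow has multiplicity one, part (3) is a theorem of Schulze \cite{Sc}. For $k>0$, uniqueness of a tangent flow $\G\times\R^k$ was proved by Colding and Minicozzi when $\G$ is a round sphere (\cite{CM1}, \cite{CM3}), and by Zhu \cite{Z} under a non-integrability condition which covers the Abresch--Langer curves. For embedded surfaces in $\R^3$, all tangent flows at the first singular time are unique (\cite{O}). Sets of round cylindrical singularities lie in Lipschitz submanifolds (\cite{CM2}), and even in $C^{2,\alpha}$ submanifolds (\cite{SWX}). These results for cylinders use detailed knowledge of the Jacobi fields of the cross-section. That knowledge is not available in higher codimension, where every closed minimal submanifold of a sphere occurs as a fiber. Theorem \ref{main} assumes no rigidity, integrability, stability or embeddedness of the fibers, and it allows any multiplicity.

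We do not obtain a complete description of collapsing. We prove only that $B\setminus B^*$ is closed and nowhere dense. We do not estimate its dimension or prove uniqueness of tangent flows at its points, and type II collapsing is not treated. The examples in section \ref{sec:sphere} show that $B\setminus B^*$ can be nonempty and that the type I hypothesis cannot be dropped.

The proof has two steps. First we show that the dissipation in the monotonicity formula cannot concentrate at one scale. Used at all points of $B$ at once, this makes the flow so nearly invariant along $B$ that the \L ojasiewicz--Simon inequality of a single fiber controls it. Then we differentiate the flow along $B$. The unstable modes of the fiber could make these derivatives grow. They are ruled out by backward uniqueness for the heat equation, because the neighboring fibers stay close to the same shrinker up to time $T$.

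The use of a singular set without gaps, and of the inequality of the cross-section with an error term, goes back to Simon's work on minimal submanifolds (\cite{S2}, \cite{S3}). The splitting argument in Lemma \ref{cyl} is that of White \cite{W}. The linear estimate is proved by the scaling method of \cite{S4}. Hein and Tosatti \cite{HT} used blow-up and Liouville theorems on cylinders in a similar way for collapsing Calabi--Yau metrics.

The paper is organized as follows. Section \ref{sec:prelim} collects the known facts that we use. Section \ref{sec:blowup} describes blow-ups near a point of $B^*$. We prove convergence of the fibers in section \ref{sec:conv}, and smoothness of the limit in section \ref{sec:smooth}. Flows in spheres and examples are in section \ref{sec:sphere}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $f$ is a type I MCF, $\tau=T-t$, and $D_r(x)$ is the ball of radius $r$ about $x$, with $D_r=D_r(0)$. Submanifolds are immersed, and the part of a submanifold in a set means the preimage of that set. Constants may depend on the flow.

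\subsection{Rescalings}
Integrating the bound on $H$ gives $\Lambda\ge1$ such that
\begin{equation}\label{tube}
|f(p,t)-f(p,T)|\le\Lambda\sqrt\tau\qquad\text{for all }p\in M.
\end{equation}
The standard interior estimates give $|\nabla^mA|\le C_m\tau^{-(m+1)/2}$ for $t\ge T/2$. The monotonicity formula gives $\mu_t(D_r(x))\le Cr^n$ for all $x,r,t$. Set
$$M^{x,r}_s=r^{-1}(M_{T+r^2s}-x),\qquad s<0.$$
If $x_i\in B$ and $r_i\to0$, then a subsequence of the flows $M^{x_i,r_i}$ converges smoothly, on compact subsets of $\R^N\times(-\infty,0)$, to a nonempty flow of proper immersions (cf. \cite{Br}). Gaussian integrals converge as well, by the volume bound.

\subsection{Gaussian density and Jacobi fields}
Let $\rho_s=(-4\pi s)^{-n/2}e^{|X|^2/4s}$, and let $F_x(r)$ be the integral of $\rho_{-1}$ over $M^{x,r}_{-1}$. On $M_s^{x,r}$ put $Z=X^\perp-2sH$. Huisken's formula \cite{H2}, which holds in any codimension, says
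\begin{equation}\label{mono}
F_x(br)-F_x(ar)=\int_{-b^2}^{-a^2}\int_{M_s^{x,r}}\frac{|Z|^2}{4s^2}\,\rho_s\,ds,\qquad 0<a<b.
\end{equation}
So $F_x(r)$ decreases to $\Th(x)$ as $r\to0$, and $\Th$ is upper semicontinuous. The submanifolds $M_{-1}^{x,r}$ move with normal velocity $\phi=H+\frac12X^\perp$ in the time $\sigma=-2\log r$, and
\begin{equation}\label{mono2}
r\,F_x'(r)=2\|\phi\|^2,\qquad\text{where }\|\phi\|^2=\int_{M^{x,r}_{-1}}|\phi|^2\rho_{-1}.
\end{equation}

The field $Z$ comes from parabolic dilations, so it solves the Jacobi equation
\begin{equation}\label{jac}
\nabla^\perp_sZ=\Delta^\perp Z+\sum_{i,j}\li Z,A_{ij}\ri A_{ij}.
\end{equation}
On the rescaled flows, solutions of \eqref{jac} satisfy uniform interior estimates from $L^2$ to $C^m$. Before rescaling, the field centered at $x$ is $Z_x=(X-x)^\perp+2\tau H$. Therefore
\begin{equation}\label{diff}
Z_x-Z_{x'}=(x'-x)^\perp.
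\end{equation}

\subsection{Cylinders and graphs}
A {\it cylinder} is a product $\G\times P$, where the {\it axis} $P$ is a linear subspace and $\omega:\G\to Q=P^\perp$ is a closed shrinker contained in $\bar D_\Lambda$. We write $X=y+z$ with $y\in P$, $z\in Q$, and $\p_i=\p/\p y_i$. Let $N\G$ be the normal bundle of $\G$ in $Q$. The operator
$$L_\G=\Delta^\perp-\tfrac12\nabla^\perp_{\omega^T}+\sum_{i,j}\li\,\cdot\,,A_{ij}\ri A_{ij}+\tfrac12$$
on $N\G$ is self-adjoint for the Gaussian measure and has discrete spectrum. For $V\in Q$ we have $L_\G V^\perp=\frac12V^\perp$. Also $\max_\G|V^\perp|=|V|$, because $V$ is normal where $\li V,\omega\ri$ is largest.

We say that a submanifold is an {\it $\e$-graph of size $R$} over $\G\times P$ if its part in $\{|y|<R,\ |z|<R\}$ is parametrized by
$$(\omega,y)\mapsto y+\omega+w(\omega,y),\qquad w\in N\G,\quad\|w\|_{C^1}\le\e.$$
The submanifolds we consider have uniform bounds on all derivatives of the curvature. So when $\e$ is small, $w$ is small in any given $C^m$ norm, by interpolation. Since $e_i+\p_iw$ is tangent to the graph, $(\p_iw)^\perp=-e_i^\perp$. Hence, locally,
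\begin{equation}\label{graph}
\|\p_iw\|_{C^m}\le C_m\|e_i^\perp\|_{C^m}.
\end{equation}

\subsection{The \L ojasiewicz--Simon inequality}
For a section $w$ of $N\G$, let $\cF(w)$ be the integral of $(4\pi)^{-\dim\G/2}e^{-|z|^2/4}$ over the graph of $w$. Write $\cF(\G)=\cF(0)$. The functional $\cF$ is real analytic and elliptic, and $0$ is a critical point. By \cite[Theorem 3]{S1} (see also \cite{Sc}), there are $\theta\in(0,1)$ and $C$ such that
\begin{equation}\label{loj}
|\cF(w)-\cF(\G)|\le C\|\nabla\cF(w)\|_{L^2(\G)}^{1+\theta}
\end{equation}
whenever $\|w\|_{C^3}$ is small enough. In particular, all shrinkers close to $\G$ have the same value of $\cF$.

\section{Blow-ups near a point of continuity}\label{sec:blowup}

\begin{lem}\label{cyl}
Let $x_0\in B^*$. Suppose $x_i\in B$, $x_i\to x_0$ and $r_i\to0$. Then along a subsequence $M^{x_i,r_i}_s$ converges to $\sqrt{-s}\,\G\times P$, where $\G\times P$ is a cylinder with $\cF(\G)=\Th(x_0)$. Moreover $r_i^{-1}(B-x_i)$ converges to $P$ in the local Hausdorff sense.
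\end{lem}

\begin{proof}
Pass to a subsequence such that the flows converge and $r_i^{-1}(B-x_i)$ converges to a closed set $K$. Let $q\in K$, and choose $x_i'\in B$ with $(x_i'-x_i)/r_i\to q$. For fixed $b,r>0$ and large $i$,
$$\Th(x_i')\le F_{x_i'}(br_i)\le F_{x_i'}(r).$$
Let $i\to\infty$ and then $r\to0$. Since $x_0\in B^*$, we get $F_{x_i'}(br_i)\to\Th(x_0)$ for every $b$. By \eqref{mono}, the limit flow satisfies $(X-q)^\perp=2sH$.

This holds for $q=0$, so the limit is self-similar. It also follows that $q^\perp=0$ for all $q\in K$. Thus the limit splits as $\sqrt{-s}\,\G\times P$, where $P$ is the span of $K$ and $\G$ is a properly immersed shrinker in $P^\perp$.

By \eqref{tube}, every point of the limit at time $s$ is within $\Lambda\sqrt{-s}$ of $K$. Taking $s=-1$ shows that $\G\subset\bar D_\Lambda$, so $\G$ is closed. Letting $s\to0$ shows that $P\subset K$.
\end{proof}

Let $\cC$ be the closure of the set of all cylinders that arise in Lemma \ref{cyl}, for all $x_0\in B^*$. It is compact in the smooth topology.

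\begin{cor}\label{lower}
The set $B^*$ is dense in $B$, and $\Th$ takes finitely many values on it. Each $x_0\in B^*$ has a neighborhood in $B$ on which $\Th\ge\Th(x_0)$.
\end{cor}

\begin{proof}
By Baire's theorem, an upper semicontinuous function on a compact metric space is continuous on a dense set. By \eqref{loj}, $\cF$ takes finitely many values on $\cC$, so $\Th$ takes finitely many values on $B^*$. Hence $\Th=\Th(x_0)$ at all points of $B^*$ close to $x_0$. The last claim follows from density and upper semicontinuity.
\end{proof}

From now on we fix $x_0\in B^*$ and put $\Th_0=\Th(x_0)$. Lemma \ref{cyl} can be restated as follows. Given $\e$ and $R$, if $x\in B$ is close enough to $x_0$ and $r$ is small enough, then:
\begin{itemize}
\item[$(*)$] $M^{x,r}_{-1}$ is an $\e$-graph of size $R$ over a cylinder in $\cC$ with $\cF=\Th_0$, and $r^{-1}(B-x)$ is $\e$-close to the axis of this cylinder in $D_R$.
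\end{itemize}

The next lemma says that any one scale carries only a small fraction of the total dissipation.

\begin{lem}\label{noconc}
Given $\eta,R,m$, there are $a>1$ and $\varrho>0$ such that, for $x\in B\cap D_\varrho(x_0)$, $r\le\varrho$ and $-4\le s\le-\frac14$,
$$\|Z\|_{C^m(M^{x,r}_s\cap D_R)}\le\eta\,\big(F_x(ar)-\Th_0\big)^{1/2}.$$
\end{lem}

\begin{proof}
Suppose the estimate fails with $a=i$ at some $x_i\to x_0$ and $r_i\le i^{-2}$. Put $\delta_i^2=F_{x_i}(ir_i)-\Th_0$. Since $\Th(x_i)\ge\Th_0$, formula \eqref{mono} gives
$$\int_{-i^2}^0\int\frac{|Z|^2}{4s^2}\,\rho_s\,ds\le\delta_i^2.$$
In particular $\delta_i>0$. By Lemma \ref{cyl} and the interior estimates, a subsequence of $Z/\delta_i$ converges smoothly to a nonzero solution $Z_\infty$ of \eqref{jac} on $\sqrt{-s}\,\G\times P$.

Write $Z_\infty=\sqrt{-s}\,\zeta(X/\sqrt{-s},\sigma)$ with $\sigma=-\log(-s)$. Then
$$\p_\sigma\zeta=\big(L_\G+\Delta_y-\tfrac12y\cdot\nabla_y\big)\zeta,\qquad\int_{-\infty}^\infty\int_{\G\times P}|\zeta|^2\rho_{-1}\,d\sigma<\infty.$$
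Pair $\zeta$ with the product of an eigenfield of $L_\G$ and a Hermite polynomial in $y$. We may integrate by parts using cut-off functions in $y$, since the errors tend to zero by the Cauchy--Schwarz inequality. The pairing therefore has the form $ce^{\lambda\sigma}$. It lies in $L^2(\R)$, so $c=0$. These products form a basis, hence $\zeta=0$. This is a contradiction.
\end{proof}

\section{Convergence of the fibers}\label{sec:conv}

\begin{prop}\label{decay}
There are $\theta\in(0,1)$ and $r_0>0$ such that, with $r_j=2^{-j}r_0$,
$$F_x(r_j)-\Th_0\le j^{-1-\theta}\qquad\text{for all }j\ge1\text{ and }x\in B\cap\bar D_{r_0}(x_0).$$
\end{prop}

\begin{proof}
Put $R=10\Lambda$. Cover the compact set of cylinders in $\cC$ with $\cF=\Th_0$ by finitely many small neighborhoods, on which \eqref{loj} holds with the same $\theta$ and $C$. We call their centers, and all rotations of these, the {\it model cylinders}. We fix $\e$ small compared with this cover and work so close to $x_0$, and at such small scales, that $(*)$ holds with size $3R$.

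Set
$$\epsilon_j=j^{-1-\theta},\qquad R_j=j^{1/10},\qquad U_j=B\cap\bar D_{(1+1/j)r_0}(x_0).$$
We prove by induction that
\begin{equation}\label{ind}
F_x(r_j)-\Th_0\le\epsilon_j\qquad\text{on }U_j.
\end{equation}
We will choose a small $\eta$, then a large $J$, and finally $r_0$. Constants called $C$ do not depend on these choices. Given $J$, we can take $r_0$ so small that $F_x(r_0)-\Th_0\le\epsilon_J$ on $U_1$. Then \eqref{ind} holds for $j\le J$.

Suppose \eqref{ind} holds up to some $j\ge J$. Fix $x\in U_{j+1}$ and $r\in[r_{j+1},r_j]$, and put $E=\eta\sqrt{\epsilon_j}$. Note that $ER_j^2\to0$ as $j\to\infty$.

\smallskip
{\it Step 1: the flow is almost invariant along a plane.}
Consider pairs $(x',r')$ with $x'\in B$, $|x'-x|\le10R_jr$ and $r\le r'\le10R_jr$. Let $e_1,\dots,e_k$ be an orthonormal basis of the axis given by $(*)$ at $(x',r')$. Choose $x_i\in B$ with $|(x_i-x')/r'-e_i|\le\e$, and let $P_{x',r'}$ be the span of the vectors $x_i-x'$. This plane is $C\e$-close to the axis.

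Let $a$ be given by Lemma \ref{noconc} for $\eta$, radius $3R$ and $m=3$. If $J$ is large, then $x'$ and the $x_i$ lie in $U_j$, and $ar'\le r_{\lceil j/2\rceil}$. By induction, $F(ar')-\Th_0\le4\epsilon_j$ at each of these points. Lemma \ref{noconc} and \eqref{diff} then give
\begin{equation}\label{tilt}
\|e^\perp\|_{C^3(M^{x',r'}_s\cap D_{2R})}\le CE
\end{equation}
for all unit vectors $e\in P_{x',r'}$ and $-4\le s\le-\frac14$.

Call two pairs $(x',r')$ and $(x'',r'')$ adjacent if $r'\le r''\le2r'$ and $|x'-x''|\le r''$. Their planes have the same dimension by $(*)$, and they are $CE$-close. To see this, write a unit vector of $P_{x'',r''}$ as $e+V$, with $e\in P_{x',r'}$ and $V\perp P_{x',r'}$. By \eqref{tilt}, $|V^\perp|\le CE$ on $M^{x',r'}_{-1}\cap D_R$. This submanifold is close to a cylinder with closed cross-section, so the maximum of $|V^\perp|$ on it is at least $|V|/2$.

Now put $P=P_{x,r}$ and $\Sigma=M^{x,r}_{-1}$. Let $X=y+z\in\Sigma$ with $|X|\le2R_j$. By \eqref{tube} there is $x'\in B$ such that $X'=(x'-x)/r$ is within $\Lambda$ of $X$. Choose $i$ with $1+|X'|\le2^i<2+2|X'|$. Use the chain of adjacent pairs
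$$(x,r),\ (x,2r),\ \dots,\ (x,2^ir),\ (x',2^ir),\ \dots,\ (x',r).$$
All planes in this chain are $CE(1+|X|)$-close to $P$. By \eqref{tilt} at $(x',r)$,
\begin{equation}\label{tilt2}
|\nabla^me^\perp|(X)\le CE(1+|X|)\qquad\text{for }m\le3\text{ and unit }e\in P.
\end{equation}
By $(*)$ at $(x,2^ir)$, the distance from $X'$ to $P$ is at most $C(\e+ER_j)2^i$. This is less than $(1+|X'|)/100$ when $\e$ is small and $J$ is large. Hence
\begin{equation}\label{cone}
|z|\le2\Lambda+\tfrac12|y|.
\end{equation}

\smallskip
{\it Step 2: $\Sigma$ is a graph over a long cylinder.}
Consider the part of $\Sigma$ in $\{|y|<R_j,\ |z|<R_j\}$. By \eqref{tilt2} and \eqref{cone}, its projection to the ball $\{|y|<R_j\}$ is a proper submersion, so it is a trivial fiber bundle. By \eqref{cone} the fiber over $y=0$ lies in $D_R$. By $(*)$ this fiber is a small graph over $\G$, for some model cylinder $\G\times P$.

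Continue the graph function along rays in $P$. By \eqref{graph} and \eqref{tilt2}, it changes by at most $CER_j^2$, which is small. So the whole bundle is the graph of a section $w$, each $w(\cdot,y)$ is in the range of \eqref{loj}, and
$$\|\p w(\cdot,y)\|_{C^3(\G)}\le CE(1+|y|).$$
Let $\li\,\cdot\,\ri$ denote the average over $\{|y|<R_j\}$ with weight $e^{-|y|^2/4}$, and put $\bar w=\li w\ri$. Then
\begin{equation}\label{wbar}
\|w(\cdot,y)-\bar w\|_{C^3(\G)}+\|\p w(\cdot,y)\|_{C^3(\G)}\le CE(1+|y|)^2.
\end{equation}

\smallskip
{\it Step 3: comparison with one fiber.}
The Gaussian area of the graph is the integral of a smooth function $\cI(\omega,w,\nabla w,\p w)$ over $\G\times\{|y|<R_j\}$, with weight $(4\pi)^{-k/2}e^{-|y|^2/4}$. Here $\nabla$ is the derivative along $\G$. The function $\cI$ is even in $\p w$, and for $\p w=0$ it is the integrand of $\cF$. The rest of $\Sigma$ has Gaussian area at most $Ce^{-R_j^2/8}$, which is less than $E^2$ if $J$ is large.

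Expand $\cI$ about $(\bar w,\nabla\bar w,0)$. The linear terms have average zero, so \eqref{wbar} gives
\begin{equation}\label{energy}
F_x(r)\le\cF(\bar w)+CE^2.
\end{equation}
The Euler--Lagrange expression of the weighted integral is
$$\cI_w-\operatorname{div}_\G\cI_{\nabla w}-\sum_i\big(\p_i-\tfrac12y_i\big)\cI_{\p_iw}.$$
By the first variation formula, it is bounded pointwise by $C|\phi|$. We take its average in $y$. The last sum is a weighted divergence, and it contributes a boundary term less than $E^2$. The same expansion shows that the first two terms contribute $\nabla\cF(\bar w)+O(E^2)$. Therefore
$$\|\nabla\cF(\bar w)\|_{L^2(\G)}\le C\|\phi\|+CE^2.$$
Together with \eqref{loj} and \eqref{energy}, this gives
\begin{equation}\label{key}
F_x(r)-\Th_0\le C_1\big(\|\phi\|^{1+\theta}+\eta^2\epsilon_j\big),
\end{equation}
where $C_1$ does not depend on $\eta$ or $j$. We choose $\eta$ so that $C_1\eta^2\le\frac14$.

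\smallskip
{\it Step 4: the induction closes.}
Suppose $F_x(r_{j+1})-\Th_0>\epsilon_{j+1}$. Since $\epsilon_{j+1}\ge\epsilon_j/2$, inequality \eqref{key} gives $C_1\|\phi\|^{1+\theta}\ge\epsilon_j/4$ for all $r\in[r_{j+1},r_j]$. By \eqref{mono2},
$$\epsilon_j-\epsilon_{j+1}\ge F_x(r_j)-F_x(r_{j+1})\ge c\,\epsilon_j^{2/(1+\theta)}=c\,j^{-2}.$$
But $\epsilon_j-\epsilon_{j+1}\le2j^{-2-\theta}$. For large $J$ this is a contradiction, and \eqref{ind} follows.
\end{proof}

\begin{prop}\label{conv}
There is a neighborhood of $x_0$ in $B$ on which the following hold.
\begin{enumerate}
\item[(a)] $\Th=\Th_0$, and $M^{x,r}_{-1}$ converges smoothly to a cylinder $\G_x\times P_x$ as $r\to0$, uniformly in $x$.
\item[(b)] Let $\G\times P$ be the limit at $x_0$. Given $\e$ and $R$, the submanifold $M_{-1}^{x,r}$ is an $\e$-graph of size $R$ over $\G\times P$ for all $x\in B$ close to $x_0$ and all small $r$.
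\item[(c)] $B$ is the graph of a Lipschitz function $b_0$ from an open subset of $P$ to $Q$. Its Lipschitz constant is arbitrarily small near $x_0$.
\end{enumerate}
\end{prop}

\begin{proof}
Proposition \ref{decay} and Corollary \ref{lower} give $\Th=\Th_0$ near $x_0$. Put $\delta_j^2=F_x(r_{j-1})-F_x(r_{j+1})$. By \eqref{mono} and the interior estimates,
$$\|\phi\|_{C^m(M^{x,r}_{-1}\cap D_R)}\le C(R,m)\,\delta_j\qquad\text{for }r\in[r_{j+1},r_j].$$
By Proposition \ref{decay} and the Cauchy--Schwarz inequality, $\sum_{j=i}^{2i}\delta_j\le Ci^{-\theta/2}$. Summing over dyadic blocks gives $\sum_{j\ge i}\delta_j\le Ci^{-\theta/2}$. So in every ball the normal velocity of $M^{x,r}_{-1}$ is integrable in $\sigma$, in every $C^m$ norm, uniformly in $x$.

Consequently, given $\e$ and $R$, there is a scale $r_*$ with the following property. If $M^{x,r'}_{-1}$ is an $\e/2$-graph of size $R+1$ over a cylinder in $\cC$ for some $r'\le r_*$, then $M_{-1}^{x,r}$ is an $\e$-graph of size $R$ over the same cylinder for all $r\le r'$. With Lemma \ref{cyl}, this proves (a). For (b), fix $r'\le r_*$ such that $M^{x_0,r'}_{-1}$ is very close to $\G\times P$. Then so is $M^{x,r'}_{-1}$ for $x$ close enough to $x_0$.

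By (b) and $(*)$, the set $r^{-1}(B-x)$ is as close as we like to $P$ in $D_2$, for all $x\in B$ near $x_0$ and all small $r$. Taking $r=|x-x'|$ shows that $B$ is a Lipschitz graph, with small constant, over its projection $\pi_PB$. Let $y\in P$ be close to $\pi_Px_0$. Minimize $|\pi_Px-y|$ over the points $x$ of $B$ in a small closed ball about $x_0$. The minimizer lies well inside this ball. If the minimum $r$ were positive, there would be a point of $B$ within $r/2$ of $x+(y-\pi_Px)$, and this point would give a smaller value. So $y\in\pi_PB$, which proves (c).
\end{proof}

\section{Smoothness of the limit}\label{sec:smooth}

We keep the notation of Proposition \ref{conv}. We may assume that $x_0=0$ and $k=\dim P>0$. Fix an integer $l\ge2$. We will show that $b_0$ is of class $C^l$ near $0$.

\subsection{Separating the base from the fiber}
Rescale parabolically so that (b) and (c) hold, with a small $\e$ to be fixed later, for $|y|\le4$ and $0<\tau\le4$. By \eqref{tube} and (c), the slice of $M_t$ over $y$ near the origin lies within $3\Lambda\sqrt\tau$ of $y+b_0(y)$. By (b), after translation by $-b_0(y)$ and dilation by $\tau^{-1/2}$, it is a small graph over $\G$. The domain of $(y,t)$ is simply connected, so these graph parametrizations can be chosen continuously. We treat each component of $\G$ separately, and so assume that $\G$ is connected.

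Let $\cT=\{V^\perp:V\in Q\}$, a space of sections of $N\G$ isomorphic to $Q$. By the implicit function theorem, there is a unique small translation of each rescaled slice that makes its graph function orthogonal to $\cT$ in the Gaussian $L^2$ product. Thus $M_t$ is parametrized by
$$X=y+b(y,t)+\sqrt\tau\,\big(\omega+u(\omega,y,t)\big),\qquad b\in Q,\quad u\perp\cT.$$
The functions $b$ and $u$ are smooth for $t<T$, and $|b-b_0|\le C\sqrt\tau$. We combine them into
$$v=\tau^{-1/2}b^\perp+u.$$
Every section of $N\G$ depending on $(y,t)$ has a unique decomposition of this form. Let $\sigma=-\log\tau$, and define
\begin{align*}
\cP v&=\p_\sigma v-\tau\Delta_yv-L_\G v,\\
J(v)&=\big(u,\ \nabla u,\ \nabla^2u,\ \sqrt\tau\,\p u,\ \sqrt\tau\,\p\nabla u,\ \tau\,\p^2u,\ \p_\sigma u,\ \p b,\ \sqrt\tau\,\p^2b,\ \sqrt\tau\,\p_tb\big).
\end{align*}
Both operators are linear, commute with $\p_i$, are invariant under parabolic rescaling, and vanish on $\tau^{-1/2}V^\perp$ for constant $V$.

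The projection of $\sqrt\tau\,((\p_tX)^\perp-H)$ to $N\G$ is a smooth function of $\omega$ and $J(v)$ alone. It vanishes at $J=0$, because $\G$ is a shrinker. Its linear part is the Jacobi operator of the shrinking cylinder applied to the normal component of the variation, which is $\cP v$. So the flow satisfies
\begin{equation}\label{eqn}
\cP v=\cQ(\omega,J(v)),
\end{equation}
where $\cQ$ is smooth and vanishes to second order at $J=0$.

Let $|g|_{y,\tau}$ be the parabolic H\"older norm of exponent $\frac12$ on
$$\G\times\{|y'-y|\le\sqrt\tau\}\times\{\tau\le\tau'\le2\tau\},$$
with $y'$ measured in units of $\sqrt\tau$ and time in units of $\tau$. Put $[v]_{y,\tau}=|J(v)|_{y,\tau}$. By (b), we may arrange that for $|y|\le2$ and $\tau\le1$,
\begin{equation}\label{apriori}
[v]_{y,\tau}\le C\e,\qquad[\p^jv]_{y,\tau}\le C\tau^{-j/2}\quad(1\le j\le l).
\end{equation}
Here $\p^j$ denotes any $y$-derivative of order $j$.

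\subsection{A linear estimate}

\begin{lem}\label{linear}
Let $\beta>0$ be a number that is not an eigenvalue of $L_\G$, and let $p\ge0$ and $a\in[1,2]$. Put
$$\Omega=\{|y|<a,\ 0<\tau\le1\},\qquad W=\tau^\beta(a-|y|)^p.$$
There are $c,C>0$ such that every smooth $v$ with $\sup_\Omega W[v]<\infty$ satisfies
$$\sup_\Omega W[v]\le C\sup_\Omega W|\cP v|+C\sup_{\Omega\cap\{\sqrt\tau\ge c(a-|y|)\}}W[v].$$
\end{lem}

\begin{proof}
Suppose the estimate fails for $v_i$ with $c=1/i$ and $C=i$. Normalize so that $\sup_\Omega W[v_i]=1$, and choose $(y_i,\tau_i)$ at which $W[v_i]\ge\frac12$. For $i>2$ we have $\sqrt{\tau_i}<(a-|y_i|)/i$.

Rescale so that $(y_i,\tau_i)$ becomes $(0,1)$. Multiply $v_i$ by a constant so that $[v_i]_{0,1}=1$, and subtract a term $\tau^{-1/2}V_i^\perp$ so that the component $b_i$ vanishes at $(0,1)$. The domains now exhaust $P\times\{0<\tau<\infty\}$. On compact sets, for large $i$,
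$$[v_i]_{y,\tau}\le3\tau^{-\beta},\qquad|\cP v_i|_{y,\tau}\le3\tau^{-\beta}/i.$$
So a subsequence converges locally uniformly to a solution of $\cP v=0$, whose components satisfy $|u|+|\p b|\le C\tau^{-\beta}$ everywhere. By the interior Schauder estimate and the normalization $[v_i]_{0,1}=1$, this solution is not zero.

The component $b$ solves the heat equation $\p_tb=\Delta_yb$. Its gradient is a solution that tends to zero uniformly as $t\to-\infty$. By the maximum principle $\p b=0$. Hence $b$ is constant, and so $b=0$.

Next let $\psi\perp\cT$ satisfy $L_\G\psi=\mu\psi$, and let $h(y,t)$ be $\tau^\mu$ times the Gaussian inner product of $u$ with $\psi$. Then
$$\p_th=\Delta_yh,\qquad|h|\le C\tau^{\mu-\beta}.$$
If $\mu<\beta$, then $h\to0$ uniformly as $t\to-\infty$, so $h=0$. If $\mu>\beta$, then $h$ is bounded on bounded time intervals and tends to zero as $t\to T$. So $e^{\tau\Delta}h(\cdot,t)=0$ for every $t$. Convolution with a Gaussian is injective on bounded functions, so again $h=0$. Thus $u=0$, a contradiction.
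\end{proof}

The finiteness hypothesis in Lemma \ref{linear} is essential, since without it the unstable modes of $\G$ would give counterexamples. It is not known in advance for derivatives of $v$. It does hold for difference quotients, and this allows an induction.

\begin{prop}\label{smooth}
The function $b_0$ is of class $C^l$ near $0$, and $b(\cdot,t)\to b_0$ in $C^l$ as $t\to T$.
\end{prop}

\begin{proof}
Choose $0<\beta<1/(2l)$ such that none of $\beta,2\beta,\dots,l\beta$ is an eigenvalue of $L_\G$. Put $a_j=2-j/l$. We claim that if $\e$ is small enough, then for $0\le j\le l$,
\begin{equation}\label{higher}
[\p^jv]_{y,\tau}\le C_j\tau^{-j\beta}\qquad\text{for }|y|\le a_j,\ \tau\le1.
\end{equation}
For $j=0$ this is \eqref{apriori}. Assume it for all orders below $j$. Let $\tilde v$ be a difference quotient of $\p^{j-1}v$ in a direction of $P$, with step $0<h<1/(2l)$. Put $a=(a_{j-1}+a_j)/2$.

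Differentiate \eqref{eqn} $j-1$ times and take the difference quotient. On $\{|y|<a\}$ we get
$$\cP\tilde v=\mathcal A\,J(\tilde v)+g.$$
The coefficient $\mathcal A$ is an average of first derivatives of $\cQ$, so $|\mathcal A|_{y,\tau}\le C\e$ by \eqref{apriori}. For $j=1$ we have $g=0$. For $j\ge2$, each term of $g$ is a bounded coefficient times a product of $y$-derivatives of $J(v)$, or of their averages along the step. These derivatives have orders at most $j-1$, and their orders add up to $j$. By induction, $|g|_{y,\tau}\le C\tau^{-j\beta}$, uniformly in $h$.

Apply Lemma \ref{linear} to $\tilde v$ with $W=\tau^{j\beta}(a-|y|)^j$. The quantity $\sup W[\tilde v]$ is finite, because $[\tilde v]\le Ch^{-1}\tau^{-(j-1)\beta}$ by induction. By \eqref{apriori} we also have $[\tilde v]\le C\tau^{-j/2}$, so $W[\tilde v]\le C$ where $\sqrt\tau\ge c(a-|y|)$. Hence
$$\sup W[\tilde v]\le C\e\sup W[\tilde v]+C',$$
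where $C$ depends only on $\G$, $\beta$ and $l$, and $C'$ does not depend on $h$. We fix $\e$ so that $C\e\le\frac12$, and let $h\to0$. This proves \eqref{higher}.

By \eqref{higher}, $|\p_t\p^jb|\le C\tau^{-1/2-j\beta}$ for $j\le l$ and $|y|\le1$. Since $l\beta<\frac12$, the right side is integrable in time. So $b(\cdot,t)$ converges in $C^l$, and its limit is $b_0$.
\end{proof}

\medskip\noindent{\bf Proof of Theorem \ref{main}.}
Part (1) follows from Corollary \ref{lower} and Proposition \ref{conv}(a). Proposition \ref{smooth} applies at every point of $B^*$ and for every $l$. With Proposition \ref{conv}(c), this gives (2). By Lemma \ref{cyl}, $P_x=T_xB$, so (3) is Proposition \ref{conv}(a).

Let $\pi$ be the nearest point projection onto $B$ near $x_0\in B^*$. By \eqref{tube}, a point of $M_t$ over $x$ is within $\Lambda\sqrt\tau$ of $x$. After dilation about $x$ by $\tau^{-1/2}$, the map $\pi$ converges to the orthogonal projection onto $T_xB$, and $M_t$ converges to $\G_x\times T_xB$. Both limits are uniform for $x$ near $x_0$. So for $t$ close to $T$, the map $\pi\circ f(\cdot,t)$ is a proper submersion over a fixed ball $U$ in $B$. Its Jacobian tends to $1$, and its rescaled fiber over $x$ converges to $\G_x$. Part (4) now follows from Ehresmann's theorem and the coarea formula.

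If $k=n$, then $\G$ is a finite set of points mapped to $0$, and each sheet of $M_t$ is the graph of a function $b(\cdot,t)$. By Proposition \ref{smooth} its curvature is bounded. By (4) it also keeps a definite volume, so this case does not occur if $\Vol(M_t)\to0$. \qed

\medskip\noindent{\bf Proof of Corollary \ref{global}.}
Here $B=B^*$ is compact and connected, so it is a closed submanifold of some dimension $k$. If $k=n$, the curvature would be bounded up to time $T$, which contradicts the maximality of $T$. The other claims follow from (4), applied to a finite cover of $B$ by neighborhoods $U$. \qed

\section{Flows in spheres, and examples}\label{sec:sphere}

\noindent{\bf Proof of Theorem \ref{sphere}.}
Let $g$ be the flow in $S^{N-1}$, with singular time $S<\infty$. As in \cite[Section 6]{LT},
$$f(p,t)=\sqrt{1-2nt}\;g\Big(p,-\frac1{2n}\log(1-2nt)\Big)$$
is a MCF in $\R^N$. Its singular time is $T=(1-e^{-2nS})/(2n)$, which is less than $1/(2n)$. The second fundamental forms are related by $|A_f|^2=(|A_g|^2+n)/(1-2nt)$, and the change of time is smooth up to $T$. So $f$ is of type I, and its limit set is a dilate of the limit set of $g$. The dilation factor $\sqrt{1-2nt}$ differs from its limit by $O(\tau)$, which disappears under rescaling by $\tau^{-1/2}$. The theorem therefore follows from Theorem \ref{main}. \qed

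\medskip
We end with three examples that show the scope of Theorem \ref{main}.

\begin{eg}
Let $\G$ be any closed shrinker of positive dimension. Let $M_t'$ be a MCF of a closed manifold that is smooth on $[0,T]$. Then $M_t'\times\sqrt{T-t}\,\G$ is a type I flow that collapses onto $M'_T$ with fiber $\G$. So there is no restriction on the fibers in Theorem \ref{main}. In particular they need not be stable or rigid.
\end{eg}

\begin{eg}
Let $M_t'$ be any type I flow with singular time $T$ and limit set $B'$. Its product with a round sphere that vanishes at time $T$ is a type I flow whose volume tends to zero. The limit set of the product is $B'$, and its density is a constant multiple of the density of $M'_t$. If $M'_t$ forms an isolated neck, then $B\setminus B^*$ is nonempty and $B$ is not smooth. Thus a full description of $B\setminus B^*$ for collapsing flows would include a description of all type I singularities.
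\end{eg}

\begin{eg}
There are closed rotationally symmetric hypersurfaces that shrink to a point without becoming convex (\cite{AAG}). The limit set is a point, so the density is constant on it, but the tangent flow is a round cylinder with a one-dimensional axis. Hence part (3) of Theorem \ref{main} fails without the type I hypothesis.
\end{eg}

\end{document}
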